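# Optimal response beyond the linear regime for chaotic maps with small additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chaotic map in dimension $d$ with bounded additive noise of size $\varepsilon$, and maximise the stationary expectation of an observable over all measurable perturbations of the map with $L^2$ norm at most $\delta$. We solve this problem as $\varepsilon\to0$ at the critical scale $\delta=\kappa\varepsilon^{1+d/2}$. For expanding maps, hyperbolic attractors and some non-uniformly hyperbolic systems, every reachable statistical state is a mixture of the SRB measure and of periodic orbits whose total trapping cost, an explicit geometric quantity, is at most $\kappa^2$. For expanding maps and Anosov diffeomorphisms of tori we find the exact $L^2$ radius of validity of linear response. For expanding and volume-preserving Anosov maps and a generic observable, the optimum undergoes a sharp transition. Below an explicit value of $\kappa$, the optimal linear response perturbation is asymptotically the true optimum. Above it, the optimal value jumps and optimal perturbations must stabilise a periodic orbit.

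**MSC2020:** 37H30, 37D20, 37D35, 37N35, 93E20

## 1. Introduction

A chaotic system is usually described through the long-term averages of its observables. Linear response theory gives the derivative of these averages with respect to a perturbation, and *optimal* linear response looks for the perturbation with the largest derivative. For maps with additive noise, Antown, Froyland and Galatolo [AFG] solved this problem on the unit ball of $L^2$, with an explicit formula for the optimiser. Their motivation was a question of control: which small action changes a given average the most? A small action is not infinitesimal, so a derivative answers this question only within some range, which the linear theory does not specify.

There is an older and very different answer. Ott, Grebogi and Yorke [OGY] observed that a small feedback near an unstable periodic orbit can capture the trajectories of a chaotic system, and Hunt and Ott [HO] asked which orbit gives the best average. This changes averages by an amount of order one and is invisible to linear response.

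In the present paper we treat perturbations of finite size in the limit of small noise, and show that each answer is correct on its own side of an explicit threshold. We consider the process
$$X_{k+1}=T(X_k)+g(X_k)+\varepsilon\omega_k, \tag{1}$$
where the noise $\omega_k$ takes values in the open unit ball $B\subset\mathbb R^d$, and $g$ is any measurable perturbation with $\|g\|_2\le\delta=\kappa\varepsilon^{1+d/2}$. To each periodic orbit $\gamma$ we attach a number $\kappa(\gamma)$, computed from the derivatives of $T$ along $\gamma$. Let $\mu_*$ be the SRB measure, $\mu_\gamma$ the invariant measure on $\gamma$, and $c$ an observable. We prove three results.

1. For all but countably many $\kappa$, the largest attainable expectation of $c$ converges to
$$\max\Big\{\mu_*(c),\ \sup_{\kappa(\gamma)\le\kappa}\mu_\gamma(c)\Big\}.$$
Thus no perturbation, however irregular, changes the statistics more cheaply than by trapping a periodic orbit.
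2. Linear response holds with a quadratic remainder, uniformly in $g$, exactly up to $\kappa_*=\inf_\gamma\kappa(\gamma)$.
3. For expanding and volume-preserving Anosov maps, the optimiser of [AFG] remains asymptotically optimal until an orbit with $\mu_\gamma(c)\ge\mu_*(c)$ becomes affordable. For generic $c$, the optimal gain then jumps from about $\varepsilon^{d/2}$ to order one.

We briefly review related work. Linear response was established for hyperbolic attractors by Ruelle [Ru], and for noisy systems in [HM, GG]; see the survey [Ba]. Optimal response was introduced for Markov chains in [ADF]. After [AFG] it was developed for expanding maps [FG], hyperbolic maps [GN, FP], stochastic differential equations [DFGJN] and data-driven models [FGP]. The problem of realising a prescribed response is studied in [GP]. All of these works concern infinitesimal perturbations.

Control of chaos in the presence of noise has been studied with bounds on the pointwise size of the control [CSS] and on the data rate [Ka]. The closest result in spirit that we know is due to Arapostathis, Biswas and Borkar [ABB]. They find several small-noise regimes for controlled diffusions with finitely many hyperbolic equilibria. Their dynamics are not chaotic, and their cost is the time average of $|g|^2$. The cost here is the $L^2$ norm of [AFG], which does not depend on where the perturbed system spends its time. This is what favours concentration.

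Several of our tools are classical. We use concentration-compactness in the sense of Lions [Li], the logarithmic transformation of stochastic control [Fl], and Hellinger distance estimates [LC]. Lemma 4.1 is a pressure bound of the kind proved for hyperbolic sets by Kifer [Ki], and its volume estimate follows [Bo, CCE].

The paper is organised as follows. In Section 2 we state the optimisation problem and define the trapping cost. In Section 3 we describe how stationary measures can concentrate at the scale of the noise. In Section 4 we identify their limits (Theorem 4.3) and the optimal value (Theorem 4.4). Section 5 determines the range of validity of linear response (Theorem 5.4). Section 6 proves the transition (Theorem 6.1) and works out an example. Three technical proofs are given in the appendices.

## 2. Finite perturbations of maps with additive noise

In this section we fix the setting and construct the perturbations that trap a periodic orbit.

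### 2.1 The optimisation problem

Let $\mathbb T$ be a flat torus of dimension $d$, with Lebesgue measure $m$. Any bounded region of $\mathbb R^d$ can be placed inside such a torus. Let $M\subset\mathbb T$ be compact, and let $T$ be a $C^2$ local diffeomorphism defined near $M$, with $T(M)\subset\operatorname{int}M$. Put $\Lambda=\bigcap_kT^k(M)$. We assume throughout:

**(A1)** If $T^qp=p$, then $DT^q(p)$ has an eigenvalue of modulus greater than $1$, and $1$ is not an eigenvalue.

**(A2)** Over $\Lambda$ there is a continuous $DT$-invariant splitting $E\oplus F$, possibly with $E=\{0\}$. It is dominated: in some continuous Riemannian metric, $\|DT|_E\|<\|(DT|_F)^{-1}\|^{-1}$ at every point. With $\psi=\log|\det DT|_F|$, every invariant probability measure satisfies $h_\mu\le\mu(\psi)$, with equality for exactly one measure $\mu_*$. The entropy $\mu\mapsto h_\mu$ is upper semicontinuous.

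**Remark 2.1.** These assumptions hold for expanding maps and for transitive hyperbolic attractors other than sinks, with $\mu_*$ the SRB measure [Bo]. We call these the *uniformly hyperbolic* cases. They also hold for the $C^\infty$ Kupka–Smale maps among the Bonatti–Viana diffeomorphisms of [CFT, Theorem B], which are not even partially hyperbolic. For these, the metric is provided by [Go] and semicontinuity by [Ne].

Fix a compact set $M_0\subset\operatorname{int}M$ whose interior contains $T(M)$. The case $M=M_0=\mathbb T$ is allowed. A Borel map $g:M\to\mathbb R^d$ is *feasible* if $T+g$ takes values in $M_0$. The $\omega_k$ in (1) are i.i.d., with a density $\rho\in C^\infty(\mathbb R^d)$ such that $\{\rho>0\}=B$. For small $\varepsilon$, the process (1) is a Markov chain on $M$. We write $P_g$ for its kernel and $P=P_0$. Kernels act on functions as $P_g\varphi$ and on measures as $\lambda P_g$, and $\|\lambda\|$ is the total variation norm. We set
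$$v=g/\varepsilon,\qquad |g|_\varepsilon=\varepsilon^{-1-d/2}\|g\|_2 .$$

**General Problem.** Given a continuous observable $c$ and $\kappa>0$, find
$$V_\varepsilon(\kappa)=\sup\{\mu(c):\ g\text{ feasible},\ |g|_\varepsilon\le\kappa,\ \mu\text{ a probability measure with }\mu P_g=\mu\},$$
and describe the perturbations that asymptotically attain it.

Constants $C$ may depend on $\kappa$ and $c$, but never on $\varepsilon$ or $g$. Let $\rho_\varepsilon$ be the density of $\varepsilon\omega_0$. We call a measure *smoothed* if it equals $\sigma*\rho_\varepsilon$ for a finite positive measure $\sigma$ on $M_0$. Every $\lambda P_g$ with $\lambda\ge0$ is smoothed. Put
$$a(\lambda)=\sup_y\lambda(B(y,\varepsilon)).$$
The density $f$ of a smoothed measure $\lambda$ satisfies
$$\varepsilon^d\|f\|_\infty+\varepsilon^{d+1}\|\nabla f\|_\infty\le Ca(\lambda),\qquad \int|v|^2d\lambda\le Ca(\lambda)|g|_\varepsilon^2. \tag{2}$$
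In particular,
$$\mathbb E\big[\,|v(X_{k+1})|^2\ \big|\ X_0,\dots,X_k\big]\le C|g|_\varepsilon^2. \tag{3}$$
By (2), the Cesàro averages of the laws of $X_1,X_2,\dots$ are precompact in total variation. Hence stationary measures exist.

### 2.2 The cost of trapping a periodic orbit

Let $\gamma$ be a periodic orbit, of period $|\gamma|$, and write $A_p=DT(p)$. Its *trapping cost* is
$$\kappa(\gamma)^2=\inf\ \sum_{p\in\gamma}\int_{K_p+B}\operatorname{dist}(A_py,K_{Tp})^2\,dy, \tag{4}$$
where the infimum is over families $(K_p)_{p\in\gamma}$ of nonempty compact subsets of $\mathbb R^d$. The noise spreads $K_p$ to $K_p+B$, and the perturbation must bring the image of this set back to $K_{Tp}$.

We will use the following notation. Given a periodic point $p$, put $p_j=T^jp$. By (A1) there is a covector $\xi_0\ne0$ such that
$$\xi_j=\xi_0\circ(DT^j(p))^{-1}\quad\text{tends to zero exponentially.} \tag{5}$$
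Note that $\xi_{j+1}A_{p_j}=\xi_j$.

**Lemma 2.2.** *We have $C^{-1}\le\kappa(\gamma)^2\le C|\gamma|$ for all $\gamma$. In the uniformly hyperbolic cases $\kappa(\gamma)^2\ge C^{-1}|\gamma|$, so only finitely many orbits have cost below a given bound.*

*Proof.* The upper bound comes from $K_p=\{0\}$. For the lower bounds, fix a family $(K_p)$. Let $e_j^2$ be the integral in (4) at $p_j$, and let $b_j=\max_{K_{p_j}}\xi_j$. Changing the sign of $\xi_0$ if necessary, we have $b_0\ge0$.

On a subset of $K_{p_j}+B$ whose volume depends only on $d$, we have $\xi_j(y)\ge b_j+|\xi_j|/2$. Hence
$$b_j+|\xi_j|/2-b_{j+1}\le C|\xi_{j+1}|e_j .$$
Summing over $j$ and using $b_j\to0$ gives $\sum_{j\ge0}|\xi_j|\le C\sum_{j\ge0}|\xi_{j+1}|e_j$. Thus $\max_je_j\ge C^{-1}$.

In the uniformly hyperbolic cases we may take $|\xi_j|\le C\theta^j|\xi_0|$, with $C$ and $\theta<1$ independent of $p$. Then $1\le C\sum_j\theta^je_j$. Average over $p\in\gamma$ and apply the Cauchy–Schwarz inequality. ∎

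**Lemma 2.3.** *If $\kappa(\gamma)<\kappa$, then for small $\varepsilon$ there is a feasible $g$ with $|g|_\varepsilon\le\kappa$ and a stationary measure that converges to $\mu_\gamma$ as $\varepsilon\to0$. If $T|_\Lambda$ is transitive, we can choose $g$ so that all its stationary measures converge to $\mu_\gamma$.*

*Proof.* Take a family $(K_p)$ for which the sum in (4) is less than $\kappa^2$. On $O_p=p+\varepsilon(K_p+B)$, let $T(x)+g(x)$ be a Borel choice of a point of $Tp+\varepsilon K_{Tp}$ nearest to $T(x)$. Put $g=0$ elsewhere. Then $|g|_\varepsilon^2$ converges to the sum in (4). The chain moves from $O_p$ to $O_{Tp}$ almost surely, so $\bigcup O_p$ carries a stationary measure, which gives equal mass to each $O_p$.

For the last claim, add to one set $O_p$ the ball $B(p,\eta\varepsilon)$ and define $g$ there by the same rule. The extra cost is $O(\eta^d)$. Every point of $M$ is joined to $p$ by a pseudo-orbit with jumps smaller than $\varepsilon$. So from every point the chain has positive probability of entering the absorbing set $\bigcup O_p$, which therefore carries all stationary measures. ∎

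## 3. Concentration at the scale of the noise

In this section we state a converse to Lemma 2.3. An almost stationary measure can give positive mass to a ball of radius $\varepsilon$ only if the perturbation has paid for a trap.

**Proposition 3.1.** *Let $\varepsilon_n\to0$, and let $g_n$ be feasible with $|g_n|_{\varepsilon_n}\le\kappa$. Let $\nu_n$ be smoothed probability measures with $\|\nu_nP_{g_n}-\nu_n\|\to0$. After passing to a subsequence, there are a finite, possibly empty, set $\Gamma$ of periodic orbits, weights $w_\gamma>0$, and $\ell>0$ with the following properties. Put*
$$B_n^\gamma=\bigcup_{p\in\gamma}B(p,\ell\varepsilon_n),\qquad D_n=M\setminus\bigcup_{\gamma\in\Gamma}B_n^\gamma .$$

*(a) For each $\gamma\in\Gamma$, $\liminf|g_n\mathbf 1_{B_n^\gamma}|_{\varepsilon_n}\ge\kappa(\gamma)$. In particular $\sum_{\gamma\in\Gamma}\kappa(\gamma)^2\le\kappa^2$.*

*(b) For each $\gamma\in\Gamma$, $\nu_n|_{B_n^\gamma}\to w_\gamma\mu_\gamma$ weakly, and $\int_{B_n^\gamma}P_{g_n}(x,M\setminus B_n^\gamma)\,d\nu_n(x)\to0$.*

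*(c) The density of $\nu_n$ is $o(\varepsilon_n^{-d})$, uniformly on $D_n$.*

*Proof.* See Appendix A. ∎

## 4. Optimal response for perturbations of finite size

In this section we show that the mass outside the traps is distributed according to $\mu_*$. There is one difficulty. The flux through the traps tends to zero at no particular rate, while a trajectory leaving a trap can behave atypically for about $\log(1/\varepsilon)$ steps. We overcome this with a corrector whose oscillation on balls of radius $\varepsilon$ is bounded.

### 4.1 Construction of a corrector

Let $\mathcal P$ denote topological pressure for $T|_\Lambda$. Given $\chi\in C(M)$ and a probability density $\tilde\rho\le Ce^{-|\omega|}$ on $\mathbb R^d$, define an operator on bounded Borel functions on $M$ by
$$Q\varphi(x)=e^{\chi(x)}\int(\varphi\mathbf 1_M)(Tx+\varepsilon\omega)\,\tilde\rho(\omega)\,d\omega .$$

**Lemma 4.1.** *The spectral radius $r(Q)$ satisfies $\limsup_{\varepsilon\to0}\log r(Q)\le\mathcal P(\chi-\psi)$.*

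*Proof.* See Appendix B. ∎

**Lemma 4.2.** *Let $\varphi\in C(M)$ and $\zeta>0$. There is $C$ such that for every small $\varepsilon$ there is a bounded function $W$ on $M$ with*
$$|W(x)-W(y)|\le C(1+|x-y|/\varepsilon) \tag{6}$$
*and, for every feasible $g$,*
$$\varphi-\mu_*(\varphi)+P_gW-W\le2\zeta+C|v|. \tag{7}$$

*Proof.* Put $\varphi_0=\varphi-\mu_*(\varphi)-\zeta$. We claim that $\mathcal P(t\varphi_0-\psi)<0$ for some $t>0$. Otherwise, the variational principle [Wa] and (A2) give $t_k\downarrow0$ and invariant measures $\mu_k$ with
$$h_{\mu_k}-\mu_k(\psi)+t_k\mu_k(\varphi_0)\ge0 .$$
Then $\mu_k(\varphi_0)\ge0$ and $h_{\mu_k}-\mu_k(\psi)\to0$. By (A2), $\mu_k\to\mu_*$. This contradicts $\mu_*(\varphi_0)=-\zeta$.

Fix such a $t$, and choose $\eta>0$ with $1-\eta\ge e^{-t\zeta}$. Let $\tilde\rho=(1-\eta)\rho+\eta\rho_1$, where $\rho_1$ is the probability density proportional to $e^{-|\omega|}$. Then $\log\tilde\rho$ is Lipschitz. Take $\chi=t\varphi_0$. By Lemma 4.1, $G=\sum_{k\ge0}Q^k\mathbf 1$ is bounded for each small $\varepsilon$, and
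$$G=1+e^{t\varphi_0}\,\widehat G\circ T,\qquad \widehat G(z)=\int(G\mathbf 1_M)(z+\varepsilon\omega)\tilde\rho(\omega)\,d\omega .$$
Since $\log\tilde\rho$ is Lipschitz, $\log\widehat G$ is Lipschitz with constant $C/\varepsilon$. Hence $W=t^{-1}\log G$ satisfies (6). Moreover, by $\tilde\rho\ge e^{-t\zeta}\rho$ and Jensen's inequality,
$$\log G\ \ge\ t\varphi_0+\log\widehat G\circ(T+g)-C|v|\ \ge\ t\varphi_0-t\zeta+P_g\log G-C|v| .$$
This is (7). ∎

### 4.2 Limits of stationary measures and the optimal value

Our first main result is the following.

**Theorem 4.3 (Reachable statistics).** *Assume (A1) and (A2). Let $\varepsilon_n\to0$, let $g_n$ be feasible with $|g_n|_{\varepsilon_n}\le\kappa$, and let $\mu_n$ be stationary for $P_{g_n}$. Then a subsequence of $\mu_n$ converges weakly to a convex combination*
$$w_*\mu_*+\sum_{\gamma\in\Gamma}w_\gamma\mu_\gamma,\qquad\text{with}\quad\sum_{\gamma\in\Gamma}\kappa(\gamma)^2\le\kappa^2 .$$
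*Asymptotically, the mass $w_\gamma$ and at least $\kappa(\gamma)^2$ of the cost $|g_n|_{\varepsilon_n}^2$ lie within distance $O(\varepsilon_n)$ of $\gamma$.*

*Proof.* Apply Proposition 3.1 to $\mu_n$, and assume that $\mu_n|_{D_n}$ converges to a measure $\mu'$. We must show that $\mu'$ is a multiple of $\mu_*$. Fix $\varphi$ and $\zeta$, and let $W$ be given by Lemma 4.2. Integrate (7) over $D_n$ and use $\int(P_{g_n}W-W)\,d\mu_n=0$:
$$\int_{D_n}(\varphi-\mu_*(\varphi))\,d\mu_n\le2\zeta+C\int_{D_n}|v_n|\,d\mu_n+\sum_{\gamma\in\Gamma}\int_{B_n^\gamma}(P_{g_n}W-W)\,d\mu_n. \tag{8}$$
The first integral on the right tends to zero, by Proposition 3.1(c) and the Cauchy–Schwarz inequality.

Now fix $\gamma\in\Gamma$. Inequalities (6) and (7), with $g=0$, give $W(Tp)-W(p)\le C$ for $p\in\gamma$. Going round the orbit shows that $W$ has bounded oscillation on $\gamma$, and hence on $B_n^\gamma$. Subtract a constant so that $|W|\le C$ on $B_n^\gamma$. For the stationary chain,
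$$\int_{B_n^\gamma}(P_{g_n}W-W)\,d\mu_n=\mathbb E[W(X_1);\,X_0\in B_n^\gamma,\,X_1\notin B_n^\gamma]-\mathbb E[W(X_1);\,X_0\notin B_n^\gamma,\,X_1\in B_n^\gamma].$$
The two events have the same probability $\pi_n$, and $\pi_n\to0$ by Proposition 3.1(b). On the first event $|W(X_1)|\le C(1+|v_n(X_0)|)$, by (6). On the second, $|W(X_1)|\le C$. By (2), the whole expression is $O(\sqrt{\pi_n})$.

So (8) gives $\int(\varphi-\mu_*(\varphi))\,d\mu'\le2\zeta$. Let $\zeta\to0$ and apply this to $\pm\varphi$. ∎

Define the nondecreasing function
$$V(\kappa)=\max\Big\{\mu_*(c),\ \sup_{\kappa(\gamma)\le\kappa}\mu_\gamma(c)\Big\}.$$

**Theorem 4.4 (The optimal value).** *Assume (A1) and (A2). For every $\kappa>0$,*
$$V(\kappa-0)\le\liminf_{\varepsilon\to0}V_\varepsilon(\kappa)\le\limsup_{\varepsilon\to0}V_\varepsilon(\kappa)\le V(\kappa).$$
*In the uniformly hyperbolic cases, $V$ is a step function with finitely many steps on each bounded interval.*

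*Proof.* The upper bound is Theorem 4.3. That theorem, applied with $g=0$ and $\kappa<\inf_\gamma\kappa(\gamma)$, also shows that unperturbed stationary measures converge to $\mu_*$. Together with Lemma 2.3 this gives the lower bound. The last claim follows from Lemma 2.2. ∎

**Remark 4.5.** In the uniformly hyperbolic cases periodic measures are dense among invariant measures [Si]. So $V(\kappa)$ increases to $\max_\mu\mu(c)$, the value studied in ergodic optimisation. For an expanding map and generic Lipschitz $c$, this maximum is attained on a periodic orbit [Co], and $V$ has finitely many steps in all.

## 5. The range of validity of linear response

In this section we look at the response on a much finer scale. We add two assumptions, with a constant $\theta\in(0,1)$.

**(A3)** $\|DT^k(x)\|\ge C^{-1}\theta^{-k}$ for all $x\in M$ and $k\ge0$.

**(A4)** For small $\varepsilon$ and all signed measures $\lambda$ on $M$ of total mass zero, $\|\lambda P^k\|\le C\varepsilon^{-C}\theta^k\|\lambda\|$.

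Under (A4), $P$ has a unique stationary measure $\mu_\varepsilon=f_\varepsilon m$. We put $a_\varepsilon=a(\mu_\varepsilon)$, so that $a_\varepsilon\asymp\varepsilon^d\|f_\varepsilon\|_\infty\ge C^{-1}\varepsilon^d$.

Assumption (A3) holds in the uniformly hyperbolic cases. Assumption (A4) holds for all $C^\infty$ expanding maps and Anosov diffeomorphisms of $\mathbb T$. Indeed, their noisy transfer operators have a spectral gap that is uniform in $\varepsilon$; see [BY, KL] and [GL, §2]. This gives $r$, $C$ and $\theta$ such that
$$|\lambda P^k\chi-\lambda(M)\mu_\varepsilon(\chi)|\le C\theta^k\|\varphi\|_{C^r}\|\chi\|_{C^r}\qquad\text{for }\lambda=\varphi m\text{ and for }\lambda=\varphi\mu_\varepsilon. \tag{9}$$
Taking $\varphi=\rho_\varepsilon(\cdot-Tx)$ and $\chi=P\chi_0$ with $|\chi_0|\le1$ yields (A4).

### 5.1 A formula for the linear response and its remainder

By (A4) we can fix $\tau=\lceil C_0\log(1/\varepsilon)\rceil$ such that, for every signed measure $\lambda$ of total mass zero,
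$$\sum_{k\ge\tau}\Big\|\frac{d(\lambda P^k)}{dm}\Big\|_\infty\le\|\lambda\|. \tag{10}$$
In particular, $a(\lambda P^\tau)\le Ca_\varepsilon$ for every positive measure $\lambda$ of mass at most one. Define
$$\bar c=c-\mu_\varepsilon(c),\qquad u=\sum_{k\ge0}P^k\bar c,\qquad U(z)=\int(u\mathbf 1_M)(z+\varepsilon\omega)\rho(\omega)\,d\omega,$$
$$R_\varepsilon=f_\varepsilon\cdot(\nabla U)\circ T .$$
Then $u-Pu=\bar c$ and $P_gu=U\circ(T+g)$. Also $\|u\|_\infty\le C\tau$ and $\|D^iU\|_\infty\le C\tau\varepsilon^{-i}$ for $i\le2$.

The linear response in the direction $g$ is $\langle R_\varepsilon,g\rangle_{L^2}$, and $R_\varepsilon/\|R_\varepsilon\|_2$ is the optimal perturbation of [AFG, Theorem 7.4], written in our setting. By (2),
$$|\langle R_\varepsilon,g\rangle|\le C\tau\sqrt{a_\varepsilon}\,|g|_\varepsilon. \tag{11}$$

**Lemma 5.1.** *There is $\vartheta\in(0,1)$ such that $P^k(x,B(y,\varepsilon))\le C\vartheta^{4k}$ for all $x,y$ and $0\le k\le\tau$. In particular $a_\varepsilon\le C\varepsilon^\alpha$ for some $\alpha>0$.*

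*Proof.* First let $1\le k\le k_0=\lfloor\alpha_0\log(1/\varepsilon)\rfloor$, with $\alpha_0$ small. Condition on all the noise variables except the first. Then $X_k=\Psi(X_1)$, where $X_1$ has density at most $C\varepsilon^{-d}$ on $B(Tx,\varepsilon)$. On this ball $\|D\Psi-DT^{k-1}(Tx)\|\le C^k\varepsilon\le1$.

By (A3), once $k$ exceeds a constant, $\Psi$ expands all segments in some fixed direction by at least $C^{-1}\theta^{-k}$. By Fubini's theorem, $X_k\in B(y,\varepsilon)$ with probability at most $C\theta^k$. For larger $k$, note that $\sup_xP^k(x,B(y,\varepsilon))$ is nonincreasing in $k$ and that $k_0\ge\tau/C$. The last claim follows from $\mu_\varepsilon=\mu_\varepsilon P^\tau$. ∎

Let $H(\lambda,\lambda')=\|\sqrt f-\sqrt{f'}\|_2$ be the Hellinger distance between measures with densities $f$ and $f'$. It does not increase under Markov kernels. For measures of mass at most one, $H^2\le\|\lambda-\lambda'\|\le2H$. A nonnegative $C^2$ function of compact support has a Lipschitz square root. Applying this to $\rho$, the transition densities $p_g$ of $P_g$ satisfy
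$$\int\big(\sqrt{p_g(x,y)}-\sqrt{p_0(x,y)}\big)^2dy\le C|v(x)|^2. \tag{12}$$

**Lemma 5.2.** *Let $g$ be feasible and let $\lambda$ be a smoothed measure of mass at most one. Put $s=(a(\lambda)+a_\varepsilon)|g|_\varepsilon^2+\|\lambda P_g-\lambda\|$. Then*
$$|\lambda(\bar c)-\lambda(M)\langle R_\varepsilon,g\rangle|\le C\tau^2s,\qquad\|\lambda-\lambda(M)\mu_\varepsilon\|\le C\tau\sqrt s .$$

*Proof.* Let $\Phi=((\nabla U)\circ T)\cdot g$, so that $|\Phi|\le C\tau|v|$ and $\mu_\varepsilon(\Phi)=\langle R_\varepsilon,g\rangle$. By Taylor's formula and (2),
$$\lambda(\bar c)=\lambda(u-Pu)=\lambda(P_gu-Pu)+O(\tau s)=\lambda(\Phi)+O(\tau s).$$
By (12) and (2), $H(\lambda,\lambda P)\le H(\lambda,\lambda P_g)+H(\lambda P_g,\lambda P)\le C\sqrt s$. Hence $H(\lambda,\lambda P^\tau)\le C\tau\sqrt s$. The Cauchy–Schwarz inequality and (2) give
$$|\lambda(\Phi)-\lambda P^\tau(\Phi)|\le H(\lambda,\lambda P^\tau)\Big(\sqrt{\lambda(\Phi^2)}+\sqrt{\lambda P^\tau(\Phi^2)}\Big)\le C\tau^2s .$$
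Finally, $\lambda P^\tau-\lambda(M)\mu_\varepsilon=\sum_{k\ge\tau}(\lambda-\lambda P)P^k$ has density bounded by $C\sqrt s$, by (10). Since $\int|\Phi|\,dm\le C\tau\varepsilon^{d/2}|g|_\varepsilon\le C\tau\sqrt s$, both claims follow. ∎

### 5.2 The exact radius of validity

By Lemma 5.2, linear response is accurate as long as the perturbed stationary measure is not much more concentrated than $\mu_\varepsilon$. The next result shows that any excess concentration comes from a trap. This is so even when its mass tends to zero and is not seen by Theorem 4.3.

**Proposition 5.3.** *Let $\varepsilon_n\to0$, let $g_n$ be feasible with $|g_n|_{\varepsilon_n}\le\kappa$, and let $\nu_n$ be stationary for $P_{g_n}$. Suppose that $a_n=a(\nu_n)$ satisfies $a_n/a_{\varepsilon_n}\to\infty$. Then, along a subsequence, $\nu_n=\lambda_n+\lambda_n'$ for smoothed measures such that:*

*(a) $a(\lambda_n)+\|\lambda_nP_{g_n}-\lambda_n\|\le C(a_{\varepsilon_n}+\varepsilon_n^\alpha a_n)$ for some $\alpha>0$;*

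*(b) $a_n/2\le\lambda_n'(M)\le Ca_n$, and $\lambda_n'/\lambda_n'(M)$ converges to a finite convex combination of measures $\mu_\gamma$ with $\kappa(\gamma)\le\kappa$;*

*(c) $\sup|g_n|\ge C^{-1}\varepsilon_n$.*

*Proof.* See Appendix C. ∎

We define three thresholds, $0<\kappa_*\le\kappa_c^-\le\kappa_c^+$, by
$$\kappa_*=\inf_\gamma\kappa(\gamma),\qquad\kappa_c^-=\inf_{\mu_\gamma(c)\ge\mu_*(c)}\kappa(\gamma),\qquad\kappa_c^+=\inf_{\mu_\gamma(c)>\mu_*(c)}\kappa(\gamma).$$
For a feasible $g$ and a stationary measure $\mu$ of $P_g$, the error of linear response is
$$\mathcal E=\mu(c)-\mu_\varepsilon(c)-\langle R_\varepsilon,g\rangle .$$

**Theorem 5.4 (Radius of validity of linear response).** *Assume (A1)–(A4).*

*(I) Let $\kappa<\kappa_*$. For small $\varepsilon$, every feasible $g$ with $|g|_\varepsilon\le\kappa$ has a unique stationary measure, and*
$$|\mathcal E|\le C\tau^2a_\varepsilon|g|_\varepsilon^2\ \asymp\ \log^2(1/\varepsilon)\,\|f_\varepsilon\|_\infty\frac{\|g\|_2^2}{\varepsilon^2}.$$
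*This bound is $O(\varepsilon^\alpha)$ for some $\alpha>0$.*

*(II) Let $\kappa<\kappa_c^-$. For small $\varepsilon$, the one-sided bound $\mathcal E\le C\tau^2a_\varepsilon|g|_\varepsilon^2$ holds for every feasible $g$ with $|g|_\varepsilon\le\kappa$ and all its stationary measures.*

*(III) If $\kappa(\gamma)<\kappa$, there are perturbations with $|g|_\varepsilon\le\kappa$ for which $\mathcal E\to\mu_\gamma(c)-\mu_*(c)$. Hence (I) fails for generic $c$ when $\kappa>\kappa_*$, and (II) fails when $\kappa>\kappa_c^+$.*

*Proof.* **Claim (I).** No orbit has $\kappa(\gamma)\le\kappa$, so Proposition 5.3(b) cannot hold. Therefore $a(\mu)\le Ca_\varepsilon$ for small $\varepsilon$, uniformly in $g$ and $\mu$. Lemma 5.2 with $\lambda=\mu$ gives the bound, and Lemma 5.1 gives its size.

Lemma 5.2 also gives $\|\mu-\mu_\varepsilon\|\to0$ uniformly. If there were two stationary measures, the normalised positive and negative parts of their difference would be mutually singular stationary measures. This is impossible, since both would be close to $\mu_\varepsilon$.

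**Claim (II).** By (I) we may assume $|g|_\varepsilon\ge\kappa_*/2$. If the claim fails, there is a sequence along which $\mathcal E/(\tau^2a_\varepsilon)\to+\infty$. By Lemma 5.2, $a=a(\mu)$ satisfies $a/a_\varepsilon\to\infty$. Write $\mu=\lambda+\lambda'$ as in Proposition 5.3.

Every orbit in Proposition 5.3(b) has $\mu_\gamma(c)<\mu_*(c)$, and $\mu_\varepsilon\to\mu_*$. So $\lambda'(\bar c)\le-C^{-1}a$ along the subsequence. By Lemma 5.2 and Proposition 5.3(a),
$$\lambda(\bar c)\le\lambda(M)\langle R_\varepsilon,g\rangle+C\tau^2a_\varepsilon+o(a).$$
Since $1-\lambda(M)\le Ca$ and $\langle R_\varepsilon,g\rangle\to0$ by (11), we may replace $\lambda(M)$ by $1$. Adding the two estimates gives $\mathcal E\le C\tau^2a_\varepsilon$, a contradiction.

**Claim (III).** Use Lemma 2.3, together with (11) and $\mu_\varepsilon\to\mu_*$. ∎

## 6. The transition from optimal linear response to control of chaos

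In this section we combine the preceding results and then compute the thresholds in an example.

### 6.1 The two regimes

**Theorem 6.1.** *Let $T$ be a $C^\infty$ expanding map of $\mathbb T$, or a $C^\infty$ Anosov diffeomorphism of $\mathbb T$ preserving $m$. Let $c\in C^\infty$ not be cohomologous to a constant, and put $\delta=\kappa\varepsilon^{1+d/2}$. Then $0<\kappa_c^-\le\kappa_c^+<\infty$, with $\kappa_c^-=\kappa_c^+$ for generic $c$, and the following hold.*

*(I) If $0<\kappa<\kappa_c^-$, then*
$$V_\varepsilon(\kappa)-\mu_\varepsilon(c)=\delta\|R_\varepsilon\|_2\,\big(1+O(\varepsilon^{d/2}\log^2(1/\varepsilon))\big),$$
*and $C^{-1}\varepsilon^{d/2}\le\delta\|R_\varepsilon\|_2\le C\varepsilon^{d/2}\log(1/\varepsilon)$. The perturbation $\delta R_\varepsilon/\|R_\varepsilon\|_2$ achieves this gain. Any perturbations $g$ with $\|g\|_2\le\delta$ that achieve a fraction $1-o(1)$ of the optimal gain satisfy*
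$$\big\|\,g/\delta-R_\varepsilon/\|R_\varepsilon\|_2\,\big\|_2\to0 .$$

*(II) If $\kappa>\kappa_c^+$, then $\liminf_{\varepsilon\to0}\big(V_\varepsilon(\kappa)-\mu_\varepsilon(c)\big)>0$. If also $\kappa$ is not one of the values $\kappa(\gamma)$, then*
$$V_\varepsilon(\kappa)\to\max_{\kappa(\gamma)\le\kappa}\mu_\gamma(c).$$
*Asymptotically optimal stationary measures then concentrate within $O(\varepsilon)$ of orbits attaining this maximum.*

*Proof.* Let $\sigma^2$ be the asymptotic variance of $c$ under $\mu_*$. It is positive because $c$ is not cohomologous to a constant, and it is the second derivative of $t\mapsto\mathcal P(tc-\psi)$ at $0$ [PP]. So the equilibrium state for small $t>0$ gives $c$ a larger average than $\mu_*$ does. By density of periodic measures, $\kappa_c^+<\infty$. The two thresholds coincide unless $c$ lies in one of the countably many hyperplanes $\mu_\gamma(c)=\mu_*(c)$. Claim (II) follows from Theorems 4.3 and 4.4.

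For (I), recall that $C^{-1}\le f_\varepsilon\le C$. This is bounded distortion in the expanding case, and $f_\varepsilon$ is constant in the Anosov case. Thus $a_\varepsilon\le C\varepsilon^d$ and $\|R_\varepsilon\|_\infty\le C\tau/\varepsilon$.

We next bound $\|R_\varepsilon\|_2$ from below. By stationarity and $u-Pu=\bar c$,
$$\int\big(P(u^2)-(Pu)^2\big)\,d\mu_\varepsilon=\mu_\varepsilon(\bar c^{\,2})+2\sum_{k\ge1}\mu_\varepsilon(\bar c\,P^k\bar c).$$
By (9) and $\mu_\varepsilon\to\mu_*$, the right side tends to $\sigma^2$. By the Poincaré inequality on balls of radius $\varepsilon$, the left side is at most $C\varepsilon^2\|\nabla u\|_2^2$. Since $u=\bar c+U\circ T$, we have $\|\nabla u\|_2\le C+C\|R_\varepsilon\|_2$. Hence $\|R_\varepsilon\|_2\ge C^{-1}/\varepsilon$.

By Theorem 5.4(II), the gain of any $g$ with $\|g\|_2\le\delta$ is at most $\langle R_\varepsilon,g\rangle+C\tau^2\varepsilon^d$. This gives the upper bound on $V_\varepsilon(\kappa)$. It also shows that asymptotically optimal perturbations satisfy $\langle R_\varepsilon,g\rangle\ge(1-o(1))\delta\|R_\varepsilon\|_2$ once the matching lower bound is known, and this implies the stated convergence.

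For the lower bound take $g=\delta R_\varepsilon/\|R_\varepsilon\|_2$. Then $\sup|g|/\varepsilon\le C\tau\varepsilon^{d/2}\to0$. By Proposition 5.3(c), its stationary measures satisfy $a(\mu)\le Ca_\varepsilon$. Lemma 5.2 then shows that its gain is $\delta\|R_\varepsilon\|_2+O(\tau^2\varepsilon^d)$. ∎

**Remark 6.2.** Theorems 4.3, 4.4 and 5.4 allow singular SRB measures. The additional hypothesis in Theorem 6.1(I) is used to show that the linear term dominates the remainder, and we have not proved this for general dissipative attractors. We also do not treat unbounded noise, or the optimisation of the mixing rate considered in [AFG].

### 6.2 Linear expanding circle maps

Let $T(x)=Lx\bmod1$ for an integer $L\ge2$. We claim that
$$\kappa(\gamma)^2=\tfrac23L^2|\gamma| .$$
The choice $K_p=\{0\}$ gives this value. Conversely, let $r_p$ be half the diameter of $K_p$. Restrict the integral in (4) to the two unit intervals just outside the convex hull of $K_p$. By convexity it is at least
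$$2\int_0^1(Lr_p-r_{Tp}+Lt)_+^2\,dt .$$
The average of $Lr_p-r_{Tp}$ over $\gamma$ is nonnegative, so Jensen's inequality proves the claim. Thus the affordable orbits are exactly those of period at most $3\kappa^2/(2L^2)$.

Take $L=2$ and $c(x)=-\cos2\pi x$, so that $\mu_*(c)=0$. The fixed point has average $-1$, and the orbit $\{1/3,2/3\}$ has average $1/2$. No invariant measure does better. Indeed, $y=\int\cos2\pi x\,d\mu$ satisfies $y=\int(2\cos^22\pi x-1)\,d\mu\ge2y^2-1$, so $y\ge-1/2$. There are therefore three ranges.

- For $\delta=\kappa\varepsilon^{3/2}$ with $\kappa<\sqrt{8/3}$, every perturbation obeys linear response.
- For $\sqrt{8/3}<\kappa<\sqrt{16/3}$, some perturbations violate it, but the linear optimiser is still asymptotically the best.
- For $\kappa>\sqrt{16/3}$, the optimal value tends to $1/2$. It is reached by flattening the map on the $\varepsilon$-neighbourhoods of $1/3$ and $2/3$, which is the feedback of [OGY].

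## Appendix A. Proof of Proposition 3.1

We drop the index $n$ from $\varepsilon,g,v,\nu$. Let $(X_k)$ be the chain (1) with $X_0$ distributed as $\nu$. For fixed $k$, the law of $X_k$ is $\nu+o(1)$ in total variation. By (2) and (3),
$$|X_k-T^kX_0|/\varepsilon\ \text{ is bounded in }L^2,\text{ uniformly in }n. \tag{13}$$
Let $\Pi$ be the set of eventually periodic points of $M$. It is countable, by (A1) and because $T$ is a local diffeomorphism.

**Step 1: location of the concentration.** Suppose that $\nu(B(y_n,\varepsilon))\ge2b>0$ along a subsequence, and that $y_n\to y$. Fix an integer $k_1>1/b$. By (13) there is $\ell_1$ such that $\nu(B(T^ky_n,\ell_1\varepsilon))\ge b$ for $0\le k\le k_1$ and large $n$. Two of these balls must intersect. So, along a further subsequence, $|T^jy_n-T^iy_n|\le2\ell_1\varepsilon$ for some fixed $i<j$.

Then $T^iy$ is a fixed point of $T^{j-i}$, and by (A1) we have $|T^iy_n-T^iy|=O(\varepsilon)$. Since $T^i$ is a local diffeomorphism, $|y_n-y|=O(\varepsilon)$, with $y\in\Pi$.

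**Step 2: limit profiles.** By a diagonal argument we may assume that, for every $p\in\Pi$, the law of $(TX_0+g(X_0)-p)/\varepsilon$ converges vaguely to a measure $\sigma_p$ on $\mathbb R^d$. Let $w_p$ be its mass and $K_p$ its support.

Let $f$ be the density of $\nu$. By (2) and $\|\nu P_g-\nu\|\to0$, the functions $\varepsilon^df(p+\varepsilon\,\cdot)$ converge locally uniformly to $\sigma_p*\rho$. This limit is positive exactly on $K_p+B$. In particular
$$w_p=\lim_{\ell\to\infty}\lim_{n\to\infty}\nu(B(p,\ell\varepsilon)).$$
By (13), $w_p\ge\sum_{z\in\Pi,\,Tz=p}w_z$. It follows that $w_p$ is constant along each periodic orbit and vanishes at all nonperiodic points of $\Pi$. Let $\Gamma$ be the set of orbits on which it is positive, and put $w_\gamma=\sum_{p\in\gamma}w_p$.

**Step 3: the cost of a profile.** Let $p\in\gamma\in\Gamma$, and let $J\subset K_p+B$ be compact. For large $n$, the law of $(X_0-p)/\varepsilon$ dominates a fixed multiple of Lebesgue measure on $J$. If $X_0=p+\varepsilon y$ with $y\in J$, then
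$$(TX_0+g(X_0)-Tp)/\varepsilon=A_py+v(p+\varepsilon y)+o(1).$$
The vague limit of the left side is carried by $K_{Tp}$, and $v(p+\varepsilon\,\cdot)$ is bounded in $L^2(J)$. Hence $\operatorname{dist}(A_py+v(p+\varepsilon y),K_{Tp})\to0$ in measure on $J$. By Fatou's lemma,
$$\int_J\operatorname{dist}(A_py,K_{Tp})^2dy\le\liminf_n\int_J|v(p+\varepsilon y)|^2dy\le\kappa^2. \tag{14}$$
To compare this with (4), we must show that $K_p$ is compact.

**Step 4: a bound in the unstable direction.** Take $p_j$ and $\xi_j$ as in (5). We claim that
$$\sup_{K_{p_k}}|\xi_k|\le b_k:=C\sum_{j\ge k}|\xi_j|. \tag{15}$$
It suffices to treat $k=0$. Put $Z_j=(TX_j+g(X_j)-p_j)/\varepsilon$. As long as $Z_j$ is bounded,
$$Z_{j+1}=A_{p_j}(Z_j+\omega_j)+v(X_{j+1})+o(1).$$
Fix $k\ge1$. If the constant in (15) is large enough, then by (3) and Markov's inequality the event
$$\sum_{j<k}\big(|\xi_j|+|\xi_{j+1}|\,|v(X_{j+1})|\big)\le b_0$$
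has conditional probability at least $1/2$ given $X_0$.

Let $t>0$, and let $O$ be a bounded open set on which $|\xi_0(z)|\ge b_0+2t$. On the above event, if $Z_0\in O$ and $n$ is large, then $Z_k$ lies in a fixed bounded set and $|\xi_k(Z_k)|\ge t$. Passing to the limit,
$$\sigma_p(O)\le2\,\sigma_{p_k}\{z:|\xi_k(z)|\ge t\}.$$
The right side tends to zero as $k\to\infty$, since $\xi_k\to0$ and only finitely many measures occur. This proves (15).

**Step 5: compactness.** For each $p\in\gamma$, the function $y\mapsto\operatorname{dist}(A_py,K_{Tp})$ is Lipschitz, and it is square integrable on $K_p+B$ by (14). So it tends to zero as $|y|\to\infty$ in $K_p+B$.

Suppose that $z_i\in K_p$ and $|z_i|\to\infty$. Choose $\omega\in B$ with $\xi_0(\omega)=|\xi_0|/2$. The matrices $A_{p_j}$ are invertible, so induction on $k\ge1$ gives
$$\operatorname{dist}\big(DT^k(p)(z_i\pm\omega),K_{p_k}\big)\to0\qquad(i\to\infty).$$
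By (15), $|\xi_0(z_i\pm\omega)|\le b_k+o(1)$. Hence $|\xi_0|\le2b_k$ for every $k$, which is impossible since $b_k\to0$. So $K_p$ is compact.

**Step 6: conclusion.** Summing the first inequality in (14) over finitely many orbits gives $\sum\kappa(\gamma)^2\le\kappa^2$. So $\Gamma$ is finite, by Lemma 2.2. Choose $\ell$ with $K_p+B\subset B(0,\ell-1)$ for all $p\in\gamma\in\Gamma$. Then (14) gives (a).

For every $\ell'\ge\ell$ we have $\nu(B(p,\ell'\varepsilon))\to w_p$. Together with (13) this gives (b).

If (c) failed, there would be points $y_n\in D_n$ with $\varepsilon^df(y_n)$ bounded below. By (2) and Step 1, along a subsequence $(y_n-p)/\varepsilon$ would converge, for some $p\in\Pi$, to a point where $\sigma_p*\rho>0$. That point lies in $K_p+B$, with $p$ on an orbit of $\Gamma$. This contradicts $y_n\in D_n$. ∎

## Appendix B. Proof of Lemma 4.1

Fix $\beta>0$ and put $\Theta=e^{\mathcal P(\chi-\psi)+5\beta}$. We first show that there are $r_0>0$ and $C$ such that, for every sequence of vectors $z_j$ with $|z_j|\le r_0$, the orbits $x_{j+1}=Tx_j+z_j$ satisfy
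$$\int_M\exp\Big(\sum_{j<n}\chi(x_j)\Big)dx_0\le C\Theta^n. \tag{16}$$

**Step 1: a volume estimate.** We may take $E\perp F$ in the metric of (A2). Changing the metric changes $\psi$ only by a coboundary. Extend $E$, $F$, the metric and $\psi$ continuously to a neighbourhood of $\Lambda$, and let $\mathcal C(x)$ be the cone of aperture $s$ about $F(x)$.

By domination and continuity, we can choose $s$, then $r>0$ and a neighbourhood $\mathcal N$ of $\Lambda$, with the following properties. The functions $\chi$ and $\psi$ vary by at most $\beta$ over distance $r$. If $x,x'\in\mathcal N$ and $|x'-Tx|\le r$, then every matrix in the closed convex hull of the derivatives of $T$ on $\overline B(x,r)$ maps $\mathcal C(x)\setminus\{0\}$ into $\mathcal C(x')\setminus\{0\}$. It also expands the volume of $(\dim F)$-planes in $\mathcal C(x)$ by at least $e^{\psi(x)-\beta}$.

Let $r_0\le r$ and let $x_0,\dots,x_n\in\mathcal N$ be an orbit as above. Consider the set $Y$ of points $y_0$ whose orbit, with the same $z_j$, satisfies $|y_j-x_j|\le r$ for $j<n$. Slice $Y$ by affine planes parallel to $F(x_0)$. For distinct $y_0,y_0'$ in one slice, the mean value formula gives $y_j-y_j'\in\mathcal C(x_j)\setminus\{0\}$ for all $j\le n$.

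So the map $y_0\mapsto y_n-x_n$, followed by projection to $F(x_n)$ along $E(x_n)$, is injective on each slice. Its image is bounded and its Jacobian is at least $C^{-1}\exp(\sum_{j<n}\psi(x_j)-n\beta)$. By Fubini's theorem,
$$m(Y)\le C\exp\Big(n\beta-\sum_{j<n}\psi(x_j)\Big). \tag{17}$$

**Step 2: counting orbits.** By the definition of pressure [Wa], there are $k$ and a finite $(k,r/4)$-spanning set $Z\subset\Lambda$ with
$$\sum_{z\in Z}\exp\sum_{j<k}(\chi-\psi)(T^jz)\le e^{k(\mathcal P(\chi-\psi)+\beta)} .$$
Shrink $\mathcal N$ and $r_0$ so that every orbit segment of length $k$ starting in $\mathcal N$ stays within $r/2$ of the $T$-orbit of a point of $Z$. Shrink $r_0$ again so that all orbits in $M$ remain in $\mathcal N$ after a fixed number of steps. These first steps, and the remainder of $n$ modulo $k$, affect (16) only by a constant factor.

Orbits of length $n=ik$ in $\mathcal N$ are then classified by words $(z^{(1)},\dots,z^{(i)})\in Z^i$, and two orbits in the same class stay within $r$ of each other. By (17), one class contributes at most
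$$Ce^{4n\beta}\prod_{l=1}^i\exp\sum_{j<k}(\chi-\psi)(T^jz^{(l)}) .$$
Summing over words proves (16).

**Step 3: large values of the noise.** Write $Q=Q'+Q''$, according to whether $|\varepsilon\omega|\le r_0$ or not. Averaging (16) over the noise gives $\int Q'^n\mathbf 1\,dm\le C\Theta^n$. The exponential tail of $\tilde\rho$ gives $\|Q''\varphi\|_\infty\le b_\varepsilon\|\varphi\|_1$, with $b_\varepsilon\to0$. Put $I_n=\int Q^n\mathbf 1\,dm$. From $Q^n=Q'^n+\sum_{j<n}Q'^jQ''Q^{n-1-j}$ we obtain
$$I_n\le C\Theta^n+Cb_\varepsilon\sum_{j<n}\Theta^jI_{n-1-j}.$$
By induction, $I_n\le C(\Theta+Cb_\varepsilon)^n$. Since $\|Q^{n+1}\mathbf 1\|_\infty\le C\varepsilon^{-d}I_n$ and $Q$ is positive, $r(Q)\le\Theta+Cb_\varepsilon$. Let $\varepsilon\to0$ and then $\beta\to0$. ∎

## Appendix C. Proof of Proposition 5.3

We again drop the index $n$, and write $a=a(\nu)$. Let $N$ be the largest integer $N\le\tau$ with $\vartheta^{2N}a\ge a_\varepsilon$, where $\vartheta$ is given by Lemma 5.1. Then, for some $\alpha>0$,
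$$N\to\infty,\qquad\vartheta^{2N}a\le C(a_\varepsilon+\varepsilon^\alpha a). \tag{18}$$

**Step 1: a square-root inequality.** Let $\lambda$ be smoothed, let $g'$ be feasible with $|g'|_\varepsilon\le\kappa$, and put $\varphi_j=P^j\mathbf 1_{B(y,\varepsilon)}$ for $j\le\tau$. By (12) and the triangle inequality in $L^2(\lambda\otimes m)$,
$$\Big|\sqrt{\lambda P_{g'}\varphi_j}-\sqrt{\lambda P\varphi_j}\Big|\le C\Big(\sup\varphi_j\int_\Omega|g'/\varepsilon|^2d\lambda\Big)^{1/2}, \tag{19}$$
where $\Omega=\{P_{g'}\varphi_j+P\varphi_j>0\}$. By Lemma 5.1 and (2), the right side is at most $C\vartheta^{2j}\sqrt{a(\lambda)}$.

Suppose in addition that $|g'|\le\eta\varepsilon$ with $\eta\le1$. Then $\Omega\subset\{x:|T^{j+1}x-y|\le C_j\varepsilon\}$, and this set has measure at most $C_j\varepsilon^d$. So in this case the right side of (19) is at most $\beta_j\sqrt{a(\lambda)}$, where
$$\beta_j=\min\{C_j\eta,\ C\vartheta^{2j}\}.$$
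Fix $\eta$, independently of $n$, so small that $\sum_j\beta_j\vartheta^{-j-1}\le1/2$.

**Step 2: spreading when the large part of $g$ is removed.** Apply (19) with $\lambda=\nu=\nu P_g$ and $g'=g$, and sum over $k\le j<\tau$. Since $a(\nu P^\tau)\le Ca_\varepsilon$, we get
$$\sqrt{a(\nu P^k)}\le C\sqrt{a_\varepsilon}+C\vartheta^{2k}\sqrt a\le C_1\vartheta^k\sqrt a\qquad(k\le N).$$
Let $S=\{|g|>\eta\varepsilon\}$, so that $m(S)\le C\varepsilon^d$. Put $g'=g\mathbf 1_{M\setminus S}$ and $t_k=\sqrt{a(\nu P_{g'}^k)/a}$. In $\nu P_{g'}^k$, replace the factors $P_{g'}$ by $P$ one at a time, starting with the last. Applying (19) with $\lambda=\nu P_{g'}^{k-1-j}$ gives
$$t_k\le C_1\vartheta^k+\sum_{j<k}\beta_jt_{k-1-j}.$$
By induction, $t_k\le2C_1\vartheta^k$ for $k\le N$.

Let $\bar P(x,\cdot)=\mathbf 1_{M\setminus S}(x)P_g(x,\cdot)$ be the kernel of the chain killed on $S$. Since $\bar P\le P_{g'}$, we obtain, using (2),
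$$a(\nu\bar P^k)+\nu\bar P^k(S)\le C\vartheta^{2k}a\qquad(k\le N). \tag{20}$$

**Step 3: the decomposition.** Put
$$\lambda=\nu\bar P^N,\qquad\lambda'=\nu-\lambda=\sum_{k<N}(\nu|_S)P_g\bar P^k .$$
The $k$-th term of the sum equals $\nu\bar P^k-\nu\bar P^{k+1}$. It is smoothed and has mass $\nu\bar P^k(S)$. Furthermore,
$$\lambda'P_g-\lambda'=\lambda-\lambda P_g=(\nu\bar P^N-\nu\bar P^{N+1})-(\lambda|_S)P_g$$
has norm at most $2\nu\bar P^N(S)$. So (18) and (20) give (a). They also give $a/2\le\lambda'(M)\le Ca$, the lower bound because $a(\lambda)=o(a)$. In particular $S$ is nonempty, which is (c).

**Step 4: the limit of $\lambda'$.** Proposition 3.1 applies to $\lambda'/\lambda'(M)$. Let $D=D_n$ be the set it provides. It remains to show that $\lambda'(D)=o(a)$.

By Proposition 3.1(c) and $a(\lambda)=o(a)$, the density of $\nu$ on $D$ is $o(a\varepsilon^{-d})$. Hence $\nu(S\cap D)=o(a)$. Also $\lambda(M\setminus D)\le Ca(\lambda)=o(a)$, so Proposition 3.1(b) gives
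$$\pi:=\int_{M\setminus D}P_g(x,D)\,d\nu(x)=o(a).$$
For the stationary chain with law $\nu$, the $k$-th term of $\lambda'$ gives $D$ mass at most
$$\mathbb P(X_0\in S,\ X_{k+1}\in D)\le\nu(S\cap D)+(k+1)\pi .$$
This is $o(a)$ for each fixed $k$. The same mass is at most $C\vartheta^{2k}a$, by (20). Dominated convergence gives $\lambda'(D)=o(a)$, and (b) follows. ∎
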